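# Viscous capillary films do not rupture: large-data global regularity for the shallow water equations with surface tension and moving contact lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional viscous shallow water equations with surface tension. For the droplet problem with moving contact lines and constant contact angle, Li, Liu and Peschka proved local well-posedness for concave profiles and global stability near equilibrium. We prove global well-posedness for data of arbitrary size and shape. The droplet never splits, and it converges exponentially to a uniformly translating equilibrium. We also prove that positive periodic solutions remain positive and smooth for all time. This settles the conjecture that, in this model, a viscous sheet with inertia and surface tension cannot rupture in finite time.

## 1. Introduction

Consider
$$
h_t+(hu)_x=0,\qquad (hu)_t+(hu^2)_x+\Pi(h)_x=\nu(hu_x)_x+\gamma hh_{xxx},\tag{1.1}
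$$
where $h$ is the height, $u$ the velocity, and $\nu,\gamma>0$. In the *droplet problem* of [13], the pressure is $\Pi(h)=gh^2/2$, the fluid occupies $(a(t),b(t))$, and
$$
h(a)=h(b)=0,\qquad h_x(a)=-h_x(b)=\alpha>0,\qquad a'=u(a),\quad b'=u(b).\tag{1.2}
$$
Measure $x$ in units of $L=\nu^2/(\alpha\gamma)$, $t$ in units of $L^2/\nu$, and $h$ in units of $\nu^2/\gamma$. We may then assume $\nu=\gamma=\alpha=1$, so the results below hold for all positive values of these parameters.

### 1.1 Results

Call $h\in H^2(a,b)$ *admissible* if $h>0$ in $(a,b)$, $h(a)=h(b)=0$, and $h_x(a)=-h_x(b)=1$. The equilibrium of mass $M$ is
$$
h_s(x)=\frac{\cosh(\sqrt g\,\ell)-\cosh(\sqrt g\,x)}{\sqrt g\,\sinh(\sqrt g\,\ell)},\qquad |x|<\ell,
$$
where $\ell$ is determined by $\int h_s\,dx=M$. For $g=0$ it is $(\ell^2-x^2)/(2\ell)$. Profiles are extended by zero to $\mathbb R$.

Strong solutions are defined in Section 3. They have admissible profiles, and $hh_{xxx}^2+hu_{xx}^2+u_x^2/h$ is integrable in space-time on bounded time intervals.

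**Theorem 1 (droplets).** *Let $g\ge0$, let $h_0$ be admissible with mass $M$, and suppose $\int h_0(u_0^2+u_{0x}^2)\,dx<\infty$. Then (1.1)–(1.2) has a unique strong solution, and it exists for all $t\ge0$. For $t>0$, the solution is smooth inside the droplet and $a,b$ are smooth.*

*The centre of mass $X(t)$ moves with constant velocity $V$. There are $C,c>0$, depending on the data, such that for all $t\ge 0$*
$$
C^{-1}\operatorname{dist}(x,\{a,b\})\le h(x,t)\le C\operatorname{dist}(x,\{a,b\})\qquad(a<x<b),\tag{1.3}
$$
$$
\|h-h_s(\cdot-X)\|_{H^1(\mathbb R)}+\|\sqrt h\,(u-V)\|_{L^2(a,b)}+|a-X+\ell|+|b-X-\ell|\le Ce^{-ct}.\tag{1.4}
$$

**Theorem 2 (sheets).** *Let $\Pi\in C^1([0,\infty))\cap C^\infty((0,\infty))$ satisfy $\Pi(0)=0$ and $\Pi'\ge0$. Let $(h_0,u_0)\in H^2\times H^1$ be periodic, with $h_0>0$. Then (1.1) has a unique global solution in*
$$
C([0,\infty);H^2\times H^1)\cap L^2_{\rm loc}([0,\infty);H^3\times H^2).
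$$
*It is smooth for $t>0$, satisfies $\inf_{x,t}h>0$, and converges exponentially in $H^1\times L^2$ to a constant state.*

Theorem 2 includes the free sheet $\Pi=0$ and the pressures $\Pi=h^k$, $k\ge1$. By reflection it also applies on an interval with boundary conditions $h_x=u=0$.

### 1.2 Previous results

**Droplets.** Li, Liu and Peschka [13] proved local well-posedness of (1.1)–(1.2) for concave $h_0\in H^4$ under compatibility conditions. They proved global existence and exponential decay for small perturbations of $h_s$. Theorem 1 removes both concavity and smallness.

For contact lines in the two-dimensional Navier–Stokes equations, the global results of Guo and Tice [11] and Yang [17] also concern data near equilibrium. Without surface tension, Xin, Zhang and Zhu [16] obtained large global solutions of the vacuum free boundary problem for the viscous shallow water system.

**Sheets.** Non-rupture of viscous sheets is expected on scaling grounds [7]. Fontelos, Kitavtsev and Taranets [8] proved it when $\gamma=0$. For $\gamma>0$ they proved exponential decay of solutions satisfying the entropy balance, and gave an argument for non-rupture which they describe as formal.

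**Korteweg fluids.** System (1.1) is the Navier–Stokes–Korteweg system with viscosity $h^m$ and capillarity $h^k$, for $(m,k)=(1,0)$. Global weak solutions, which may contain vacuum, are known [1, 3, 12]. Large global strong solutions are known in two kinds of regime:

- The energy or entropy excludes vacuum directly. This requires $m\le\frac12$ or $k\le-2$ [9, 14].
- The coefficients are tied by $k=2m-3$ [4, 5]. See [10] for higher dimensions.

Neither regime contains $(1,0)$. To my knowledge, Theorems 1 and 2 are the first large-data global regularity results for (1.1). Dynamic contact angles and bottom friction are not treated here.

### 1.3 Method

In the mass coordinate $y$, the Bresch–Desjardins entropy [3] bounds $h_y$ in $L^2$. This does not prevent $h$ from vanishing. Two new arguments close the gap.

1. Where $h<\frac14$, the principal part can be diagonalised by two effective velocities. Such pairs are used in [4, 10] for tied coefficients. Here a quadratic gradient term remains. We show that it cancels to leading order in a *cubic* entropy. This leads to a log-Lipschitz bound on $h$ in $y$, so a zero of $h$ would force the film to have infinite length.

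2. At a contact line the Bresch–Desjardins entropy is infinite. We first show that necks cannot approach the contact line: they would make the tip travel farther than the energy permits. The resulting lower bound on $h$ makes a renormalised entropy dissipative.

## 2. Mass coordinates

Label particles by their mass coordinate $y$. It ranges over $(0,M)$ for a droplet and over a circle of length $M$ for a sheet. A dot denotes $\partial_t$ at fixed $y$. Thus
$$
dy=h\,dx,\qquad \partial_x=h\partial_y,\qquad \dot x=u.
$$
**Integrals without a differential are with respect to $dy$, and $\|\cdot\|_n$ is the $L^n(dy)$ norm.** Put
$$
p=h_x,\qquad q=h_y=p/h,\qquad \mathcal D=\int h^2u_y^2,\qquad \mathcal G=\int p_x^2\,dx.
$$
System (1.1) becomes
$$
\dot h=-h^2u_y,\qquad \dot u=\sigma_y,\qquad \sigma=h^2u_y+K,\tag{2.1}
$$
where
$$
K=hp_x+\tfrac12(1-p^2)-\Pi=h^3q_y+\tfrac12h^2q^2+\tfrac12-\Pi.\tag{2.2}
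$$
Consequently
$$
\dot p=-(h^3u_y)_y,\qquad \dot u+\dot q=K_y=p_{xx}-\Pi'(h)q.\tag{2.3}
$$
The system is invariant under $(y,u)\mapsto(M-y,-u)$. By Galilean invariance we take the total momentum to be zero.

For $h<\frac14$ define
$$
r=\sqrt{1-4h},\qquad \lambda_\pm=\tfrac12(1\pm r),\qquad w=u+\lambda_+q,\qquad z=u+\lambda_-q.
$$
Since $\lambda_++\lambda_-=1$, $\lambda_+\lambda_-=h$ and $\lambda_\pm'=\mp1/r$, we have
$$
\sigma+\lambda_\pm\dot h=\lambda_\mp h^2(u+\lambda_\pm q)_y\pm\frac{h^2q^2}{2r}+\frac12-\Pi.\tag{2.4}
$$
Differentiating in $y$ gives
$$
\dot w=\Big(\lambda_-h^2w_y+\frac{h^2q^2}{2r}-\Pi\Big)_y,\qquad
\dot z=\Big(\lambda_+h^2z_y-\frac{h^2q^2}{2r}-\Pi\Big)_y.\tag{2.5}
$$
Note also that $w-z=rq$.

Finally, $(p^3/h)_x=3p^2p_x/h-p^4/h^2$ and $p_x=h^2q_y+hq^2$. Integrating the first identity gives Bernis's inequality [2] on any interval or circle $I$:
$$
\int_I(hq^4+h^3q_y^2)\le C\mathcal G+C\sum_{\partial I}|p|^3/h.\tag{2.6}
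$$

## 3. Local theory

We use the following standard result. It combines de Simon's maximal regularity theorem [6] with [15, Theorems 5.1.1 and 5.2.1].

**Abstract theorem.** *Let $X_1\subset X_0$ be densely embedded Hilbert spaces, and let $O$ be open in $X_{1/2}=(X_0,X_1)_{1/2,2}$. Let $(A,F):O\to\mathcal L(X_1,X_0)\times X_0$ be smooth. Suppose each $-A(U)$, with domain $X_1$, generates an analytic semigroup on $X_0$.*

*Then $\dot U+A(U)U=F(U)$, with $U(0)\in O$, has a unique maximal solution $U\in C([0,T^*);O)$ such that*
$$
U\in H^1(0,T;X_0)\cap L^2(0,T;X_1)\qquad(T<T^*).\tag{3.1}
$$
*Moreover, $U\in C^\infty((0,T^*);X_1)$. If $T^*<\infty$, then $U(t)$ has no limit in $O$ as $t\to T^*$.*

The space in (3.1) embeds in $C([0,T];X_{1/2})$.

### 3.1 Spaces for the droplet

Fix an admissible profile $h$ of mass $M$. Then $h\simeq\operatorname{dist}(x,\{a,b\})\simeq\sqrt{\min(y,M-y)}$. For $f\in H_0^1(0,M)$, Hardy's inequality and Cauchy–Schwarz give
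$$
\|f/h\|_\infty+\|f/h^2\|_2\le C\|f_y\|_2,\qquad f/h\to0\ \text{ at the ends}.\tag{3.2}
$$

On pairs $U=(u,\pi)$ of functions of $y$ with $\int\pi=0$, define $X_0,X_{1/2},X_1$ by
$$
\begin{aligned}
\|U\|_{X_0}^2&=\int(hu^2+\pi^2/h)\,dx,\\
\|U\|_{X_{1/2}}^2&=\|U\|_{X_0}^2+\int(hu_x^2+\pi_x^2)\,dx,\\
\|U\|_{X_1}^2&=\|U\|_{X_{1/2}}^2+\int(hu_{xx}^2+u_x^2/h+h\pi_{xx}^2)\,dx.
\end{aligned}
$$
In $X_{1/2}$, the function $\pi$ vanishes at the ends. By (3.2), the condition on $u$ in $X_1$ is equivalent to $h^2u_y\in H^1_0(0,M)$. Hence $X_1$ is the domain of the self-adjoint operator on $X_0$ associated with the form $\|\cdot\|^2_{X_{1/2}}$. It follows that $X_{1/2}$ is the required interpolation space. The embedding $X_1\subset X_0$ is compact, since it factors through $H^1(a,b)\times H_0^1(a,b)$.

Put $\mathcal T\pi=h^{-2}\int_0^y\pi$.

**Lemma 3.** *On functions with $\int\pi=0$, the operator $\mathcal T$ is bounded from $H_0^1(a,b)$ to $H_0^1(a,b)$, and*
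$$
\|(h_x\mathcal T\pi)_x\|_{L^2(dx)}\le\tfrac12\|\pi_x\|_{L^2(dx)}+C\|\pi\|_{L^2(dx)}.
$$

*Proof.* Take $a=0$. We have
$$
(\mathcal T\pi)_x=\pi/h-2h_xh^{-3}\int_0^xh\pi\,dx,
$$
so boundedness follows from Hardy's inequality. If $h=x$ near $0$, this expression equals $\int_0^1\tau^2\pi_x(\tau x)\,d\tau$ there. Minkowski's inequality gives
$$
\Big\|\int_0^1\tau^2f(\tau\,\cdot)\,d\tau\Big\|_{L^2(0,\epsilon)}\le\frac25\|f\|_{L^2(0,\epsilon)}.\tag{3.3}
$$
In general $h/x\to1$ and $h_x\to1$. By Hardy's inequality, the resulting error on $(0,\epsilon)$ is $o(1)\|\pi_x\|_{L^2(dx)}$ as $\epsilon\to0$. The other end is symmetric, and the middle contributes $C\|\pi\|_{L^2(dx)}$. Finally, $\|h_{xx}\mathcal T\pi\|_{L^2(dx)}\le C\|\pi\|_\infty$, which is absorbed by interpolation. ∎

The spaces do not depend on the choice of $h$. For $X_0$ and $X_{1/2}$ this is clear. If $\tilde h=\rho h$ is another admissible profile of mass $M$, then $\rho^2=1+2\mathcal T(\tilde p-p)$, so $\rho\in H^1(a,b)$. The $X_1$ norms are then equivalent, by the inequality $\|\sqrt h f\|_\infty^2\le C\int(f^2+hf_x^2)\,dx$ applied to $f=u_x,\pi_x$.

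**Lemma 4.** *Let*
$$
A_h(u,\pi)=\big(-(h^2u_y)_y-\pi_{xx},\ (h^3u_y)_y\big),
$$
*with domain $X_1$. Then $-A_h$ generates an analytic semigroup on $X_0$.*

*Proof.* Put $\psi=h\mathcal T\pi$, so that $\pi=(h\psi)_y$ and $\psi_x=\pi-h_x\mathcal T\pi$. By Hardy's inequality, $\pi\mapsto\psi$ is an isomorphism from the second factor of $X_0$ onto $H^1_0(0,M)$. Therefore
$$
\langle U,\tilde U\rangle=\int\big[u\tilde u+(u+\psi_y)(\tilde u+\tilde\psi_y)\big]+2\int\pi\tilde\pi\,dx
$$
is an equivalent inner product on $X_0$. For $U,\tilde U\in X_1$, integration by parts gives
$$
\langle A_hU,\tilde U\rangle=\int\big[hu_x\tilde u_x+\pi_x\tilde\psi_{xx}+2h(\pi_x\tilde u_x-u_x\tilde\pi_x)+2h_x(\pi_x\tilde u+u_x\tilde\pi)\big]dx.
$$
The boundary terms vanish because $\pi_x$ grows at most logarithmically and $\tilde\psi_x=O(\sqrt h)$.

We have $\int u^2dx\le C\|U\|_{X_0}\|U\|_{X_{1/2}}$. Together with Lemma 3, this shows that the form is bounded on $X_{1/2}$ and that
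$$
\langle A_hU,U\rangle\ge c\|U\|_{X_{1/2}}^2-C\|U\|_{X_0}^2.
$$
For large $\lambda$, the operator $A_h+\lambda$ is thus injective, with numerical range in a sector of half-angle less than a right angle.

The map $u\mapsto(h^3u_y)_y$ is onto the second factor of $X_0$, and its kernel is the constants. The map $\pi\mapsto\pi_{xx}$ is injective, with range of codimension one in $L^2(dy)$. Hence the triangular operator $A_h$ is Fredholm of index zero. By compactness, so is $A_h+\lambda$. It is therefore bijective, hence m-sectorial. ∎

### 3.2 Strong solutions

Regard $h_s$ and its slope $p_s$ as functions of $y$. Given $U=(u,\pi)\in X_{1/2}$, set
$$
p=p_s+\pi,\qquad h^2=2\int_0^yp=h_s^2(1+2\mathcal T_s\pi),
$$
where $\mathcal T_s$ is formed with $h_s$. Let $O$ be the open set on which $1+2\mathcal T_s\pi>0$. Up to translation, its elements are exactly the data of mass $M$ allowed in Theorem 1.

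By (2.1) and (2.3), the droplet problem is
$$
\dot U+A_hU=\big(h(h\,\partial_yp_s)_y-gp,\ 0\big).
$$
The coefficients depend smoothly on $h/h_s\in H^1(-\ell,\ell)$, and hence on $U$. The abstract theorem therefore applies. A *strong solution* is a solution in the class (3.1) with values in $O$. Its Eulerian form is recovered from $\dot x=u$.

For a sheet, use the unknown $(h,u)$, the spaces $X_0=H^1\times L^2$ and $X_1=H^3\times H^2$, and $O=\{h>0\}$. The operator is
$$
A(h)(\psi,v)=\big(h^2v_y,\ -(h^2v_y+h^3\psi_{yy})_y\big).
$$
The proof of Lemma 4 applies, now without degeneracy, with the squared norm $\int[v^2+(v+\psi_y)^2+2h\psi_y^2+\psi^2]$.

In both problems the solution is smooth in the interior for $t>0$. Indeed, all its time derivatives lie in $X_1$, and one bootstraps in $y$ using $u_y=-\dot h/h^2$ and (2.3).

For a droplet and $t>0$, the functions $\dot h,K,\sigma$ belong to $H_0^1(0,M)$. In particular momentum is conserved. We place the centre of mass at $x=0$.

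## 4. Exclusion of rupture

In this section $(h,u)$ is a smooth positive solution of (2.1) for $t_0\le t<T<\infty$, and $\Pi$ is as in Theorem 2. Constants may depend on $T$.

### 4.1 The thick part of the film

**Lemma 5.** *Let $y$ range over a circle or over $(0,M)$. Assume $h$ is bounded. In the second case, assume also that $h\to0$ at the ends uniformly in $t$. Put $Y=(u,q)$, and suppose that for every $\delta>0$*
$$
\sup_t\int_{h\ge\delta}|Y|^2+\int_{t_0}^T\!\!\int_{h\ge\delta}|Y_y|^2\,dy\,dt<\infty.
$$
*Then for every $\delta>0$*
$$
\sup_{\{h\ge\delta\}}|Y|+\sup_t\int_{h\ge\delta}|Y_y|^2+\int_{t_0}^T\!\!\int_{h\ge\delta}|Y_{yy}|^2\,dy\,dt<\infty.
$$

*Proof.* Let $\chi=\chi(h)$ be a smooth cutoff, equal to $0$ for $h\le\delta/2$ and to $1$ for $h\ge\delta$. Put $\tilde\chi=\chi(2h)$ and $D=1+\int_{h\ge\delta/4}|Y_y|^2$. Integrating $(\tilde\chi^2|Y|^2)_y$ gives $\|\tilde\chi Y\|_\infty^2\le CD^{1/2}+C\|\tilde\chi Y\|_\infty$. Hence
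$$
|Y|^2\le CD^{1/2}\quad\text{where }h\ge\delta/2.\tag{4.1}
$$

The system has the form $\dot Y=\mathsf AY_{yy}+O(|Y||Y_y|+|Y|^3+|Y|)$. It has a positive definite symmetriser $\mathsf S$:
$$
\mathsf A=\begin{pmatrix}h^2&h^3\\-h^2&0\end{pmatrix},\qquad
\mathsf S=\begin{pmatrix}2&1\\1&1+2h\end{pmatrix},\qquad
\mathsf{SA}=\begin{pmatrix}h^2&2h^3\\-2h^3&h^3\end{pmatrix}.
$$
For $\mathcal Y=\int\chi^4\,\mathsf SY_y\cdot Y_y$, integration by parts and Young's inequality give
$$
\dot{\mathcal Y}+c\int\chi^4|Y_{yy}|^2\le C\int\chi^2\big(|Y|^2|Y_y|^2+|Y|^6+|Y|^2\big)+C\int\chi^3|Y_y|^3.
$$
Another integration by parts bounds the last integral by
$$
C\int\big(\chi^3|Y||Y_y||Y_{yy}|+\chi^2|Y|^2|Y_y|^2\big).
$$
By (4.1), $\int\chi^2|Y|^2|Y_y|^2\le CD\mathcal Y^{1/2}$ and $\int\chi^2|Y|^6\le CD$. Thus
$$
\dot{\mathcal Y}+\frac c2\int\chi^4|Y_{yy}|^2\le CD(1+\mathcal Y).
$$
Gronwall's lemma gives the two integral bounds for every $\delta$. Then $D$ is bounded, and (4.1) gives the pointwise bound. ∎

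### 4.2 The thin part of the film

**Proposition 6.** *Let $I$ be a circle or a compact interval, and take all norms over $I$. Assume:*

1. *The quantity $\|h\|_\infty+\|1/h\|_1+\|u\|_2+\|q\|_2$ is bounded on $[t_0,T)$.*
2. *The function $D=1+\int_I(h^2u_y^2+h^3q_y^2+hq^4)$ belongs to $L^1(t_0,T)$.*
3. *For every $\delta>0$, the functions $u,q$ are bounded on $\{h\ge\delta\}$.*
4. *The height is bounded away from zero on $\partial I\times[t_0,T)$.*

*Then $h$ is bounded away from zero on $I\times[t_0,T)$.*

*Proof.* Choose $\delta\le1/16$ such that, at all times, $h>2\delta$ on $\partial I$ and $\max_Ih>2\delta$. This is possible by assumptions 1 and 4.

Choose $k$ such that $|w|,|z|<k$ on $\{\delta\le h\le2\delta\}$, and also on $\{h\le2\delta\}$ at time $t_0$. Define
$$
Z=(|z|-k)_+,\qquad W=(w-k)_+
$$
on $\{h<2\delta\}$, and extend them by zero. These functions are locally Lipschitz. They vanish at time $t_0$ and outside $\Omega(t)=\{h<\delta\}$, so no boundary terms arise below.

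**Step 1: an $L^4$ bound for $z$.** Test the second equation of (2.5) with $Z^{n-1}\operatorname{sgn}z$, where $n\ge4$. Since $\lambda_+\ge\frac12$ and $\Pi\le Ch$, Young's inequality gives
$$
\frac1n\frac d{dt}\int Z^n\le Cn\int Z^{n-2}(h^2q^4+1),\tag{4.2}
$$
with $C$ independent of $n$.

Integrate $(h^2q^3)_y=2hq^4+3h^2q^2q_y$ from a point where $h\ge\delta$. This gives $\|h^2q^3\|_\infty\le CD$, and hence
$$
\int Z^2h^2q^4\le\|h^2q^3\|_\infty\|q\|_2\|Z\|_4^2\le CD\|Z\|_4^2.
$$
By (4.2) with $n=4$,
$$
\sup_t\|z\|_{L^4(\Omega)}\le C.\tag{4.3}
$$
Also $hz_y=hu_y+h\lambda_-q_y+hq^2/r$ and $\lambda_-\le2h$, so $\|hz_y\|_{L^2(\Omega)}^2\le CD$. Therefore
$$
\|hZ^2\|_\infty\le\|q\|_2\|Z\|_4^2+2\|Z\|_2\|hz_y\|_{L^2(\Omega)}\le CD^{1/2}.\tag{4.4}
$$

**Step 2: the cubic entropy.** On $\{W>0\}$ put
$$
\tilde z=z-k,\qquad \eta=|\tilde z|+hW,\qquad \Gamma=h(\sqrt h\,W)_y=h^{3/2}W_y+\tfrac12\sqrt h\,qW.
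$$
We have $rq=W-\tilde z$, and both $1/r$ and $1/\lambda_+$ are $1+O(h)$. Hence
$$
q=W+O(\eta),\qquad \varepsilon:=q/r-W/\lambda_+=O(\eta).
$$
Using $\lambda_-=h/\lambda_+$, write the flux in the equation for $w$ as
$$
F:=\lambda_-h^2W_y+\frac{h^2q^2}{2r}=h^{3/2}\Big(\frac\Gamma{\lambda_+}+\frac12\sqrt h\,q\varepsilon\Big).
$$
It follows that
$$
-WW_yF=-\frac{W\Gamma^2}{\lambda_+}+\frac12\sqrt h\,W\Gamma\,q\Big(\frac W{\lambda_+}-\varepsilon\Big)+\frac14hq^2W^2\varepsilon.
$$
Now $q(W/\lambda_+-\varepsilon)=W^2+O(\eta W+\eta^2)$. The leading cross term is an exact derivative:
$$
\tfrac12\sqrt h\,W^3\Gamma=\tfrac18(h^2W^4)_y.
$$
Young's inequality therefore gives
$$
-WW_yF\le-\tfrac12W\Gamma^2+\tfrac18(h^2W^4)_y+Ch(W^4\eta+W\tilde z^4).\tag{4.5}
$$

Set
$$
N=\int W^3,\qquad \Lambda=\int W\Gamma^2,\qquad R=\|\sqrt h\,W\|_\infty.
$$
Integrating the derivative of $(\sqrt h\,W)^3$ gives
$$
R^3\le3\int W^2|\Gamma|\le3(N\Lambda)^{1/2}.\tag{4.6}
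$$
By (4.3) and the definition of $D$, we have $\int hW^4+\int_{W>0}\eta^4\le CD$. Write $hW^4=(hW^4)^{1/4}(\sqrt h\,W)^{3/2}W^{3/2}$. Hölder's inequality and (4.6) give, for any $\epsilon>0$,
$$
\int hW^4\eta\le CD^{1/2}R^{3/2}N^{1/2}\le CD^{1/2}N^{3/4}\Lambda^{1/4}\le\epsilon\Lambda+C_\epsilon D^{2/3}N.
$$
By (4.3) and (4.6), we also have
$$
\int hW\tilde z^4\le CR\le\epsilon\Lambda+C_\epsilon(1+N),\qquad \int W^2|\Pi'q|\le C(1+N).
$$
Since $\frac16\dot N=-\int WW_yF-\frac12\int W^2\Pi'q$, these estimates and (4.5) yield
$$
\dot N+\Lambda\le CD(1+N).
$$
Thus $N$ is bounded and $\Lambda\in L^1(t_0,T)$. By (4.6), $R\in L^6(t_0,T)$.

Reflection gives the same bounds for $(-w-k)_+$. Together with (4.4), this proves
$$
S:=1+\sup_{\Omega(t)}h(w^2+z^2)\in L^2(t_0,T).\tag{4.7}
$$

**Step 3: growth of the $L^n$ norms.** Constants in this step are independent of $n\ge4$. On $\Omega$ we have $h^2q^4\le CS^2$. Thus (4.2) gives $\frac d{dt}\|Z\|_n^2\le CnS^2$, and
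$$
\|z\|_{L^n(\Omega)}\le C\sqrt n.\tag{4.8}
$$

On $\{W>0\}$, expand the flux as
$$
F=\lambda_-h^2W_y+\frac{h^2W^2}{2r^3}+O\big(h^2|\tilde z|(W+|\tilde z|)\big),
$$
and test the equation for $w$ with $W^{n-1}$. The second term of $F$ contributes
$$
\frac{n-1}{n+1}\int\Big(\frac{h^2}{2r^3}\Big)_yW^{n+1}\le C\int h|q|W^{n+1}\le CS\int W^n.
$$
Since $\lambda_-\ge h$, Young's inequality bounds the combined contribution of the first and third terms by $CnS\int W^{n-2}\tilde z^2$. The pressure contributes at most $C\int(W^n+W^{n-2}\tilde z^2)$. By (4.8),
$$
\frac d{dt}\|W\|_n^2\le CS\big(\|W\|_n^2+n^2\big).
$$
Hence $\|W\|_n\le Cn$, and likewise for $(-w-k)_+$. With (4.8) and assumption 3, we conclude that
$$
\sup_t\|q\|_n\le Cn\qquad(n\ge4).
$$

**Step 4: the lower bound.** If $|y-y'|=s\le e^{-4}$, then $|h(y)-h(y')|\le Cns^{1-1/n}$. As in Yudovich's argument [18], take $n=\log(1/s)$. This gives
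$$
|h(y)-h(y')|\le Cs\log(1/s).
$$
Integrating away from a minimum point of $h$, we obtain, for a fixed small $s_0>0$,
$$
C\ge\int_I\frac1h\ge\int_0^{s_0}\frac{ds}{\min_Ih+Cs\log(1/s)}.
$$
The right side diverges as $\min_Ih\to0$. ∎

## 5. Proof of Theorem 2

Let $\bar h$ be the mean height in $x$. Define $H\ge0$ by $hH''=\Pi'$ and $H(\bar h)=H'(\bar h)=0$. The potential energy $\Phi=\int(\frac12p^2+H(h))\,dx$ satisfies $\dot\Phi=\int u_yK$. Put
$$
E=\tfrac12\|u\|_2^2+\Phi,\qquad \mathcal B=\tfrac12\|u+q\|_2^2+\Phi.
$$
By (2.1) and (2.3),
$$
\dot E=-\mathcal D,\qquad \dot{\mathcal B}=\int qK_y=-\mathcal G-\int\Pi'q^2.\tag{5.1}
$$
Thus $\|h\|_\infty$, $\|u\|_2$ and $\|q\|_2$ are bounded, and $\mathcal D+\mathcal G$ is integrable in time. The quantity $\|1/h\|_1$ is the period.

Suppose $T^*<\infty$, and fix $t_0\in(0,T^*)$. By (2.6), Lemma 5 and then Proposition 6 apply. Hence $h\ge\delta>0$ on $[t_0,T^*)$.

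Lemma 5 now bounds $(h,u)$ in $L^\infty(H^2\times H^1)\cap L^2(H^3\times H^2)$. The equations bound its time derivative in $L^2(H^1\times L^2)$. The solution therefore has a limit in $O$ at $T^*$, a contradiction.

The bounds on $\|q\|_2$ and $\int_0^\infty\|\dot h\|_2^2\,dt$ make $h$ uniformly continuous in $(y,t)$. Also $\|h-\bar h\|_\infty^2\le C\mathcal G\in L^1(0,\infty)$. Therefore $h\to\bar h$ uniformly, and $\inf h>0$.

Poincaré's inequality now gives $E+\mathcal B\le C(\mathcal D+\mathcal G)$. Exponential decay follows from (5.1), as in [8]. ∎

## 6. Non-degeneracy at the contact lines

From now on we consider the maximal strong droplet solution. **Constants in Sections 6 and 7 are independent of time and of $T^*$.**

Put
$$
\Phi=\tfrac12\int(p^2+1+gh^2)\,dx,\qquad E=\tfrac12\|u\|_2^2+\Phi,\qquad P=\int_0^yu.
$$
By (2.1)–(2.3),
$$
\dot\Phi=\int u_yK,\qquad \dot E=-\mathcal D,\qquad \dot P=\sigma.\tag{6.1}
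$$
With $\kappa=\sqrt{2E(0)}$, we obtain
$$
|P|\le\kappa\sqrt y,\qquad h^{3/2}\le\tfrac32\kappa\sqrt y,\qquad |x(y,t)|\le b-a\le\kappa^2,\qquad \int_0^{T^*}\!\mathcal D\,dt\le\tfrac12\kappa^2.\tag{6.2}
$$
The second bound uses $\int hq^2=\int p^2dx\le\kappa^2$.

**Proposition 7.** *There is $y_*\in(0,M/2)$ such that $h(y,t)\ge\frac12\sqrt{2y}$ for all $y\le y_*$ and $t<T^*$. The symmetric bound holds near $y=M$.*

*Proof.* Let $\phi_\pm(h)=\int_0^h\lambda_\pm(s)\,ds$ and $\Psi_\pm=P+\phi_\pm(h)$. As $h\to0$, we have $\lambda_-\sim h$, $\phi_+\sim h$ and $\phi_-\sim h^2/2$. By (6.2), there is $y_0<\min(1,M/2)$ such that on $[0,y_0]$, at all times,
$$
h\le\tfrac18,\qquad \Pi\le\tfrac1{16},\qquad \lambda_-h^2\le\tfrac98\phi_+^3,\qquad 0\le\phi_-\le h^2,\qquad 0\le\phi_+\le h.
$$
On this interval (2.4) gives
$$
\dot\Psi_+\ge\lambda_-h^2\partial_y^2\Psi_++\tfrac7{16},\qquad \dot\Psi_-\le\lambda_+h^2\partial_y^2\Psi_-+\tfrac12.\tag{6.3}
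$$

We use barriers $\beta\sqrt y-By^{3/4}$ with $0<\beta\le1$ and $B\ge0$. At time zero, $\Psi_+/\sqrt y\to\sqrt2$ as $y\to0$. At all times, $\Psi_+\ge-\kappa\sqrt y$. So for large $B$, the barrier lies below $\Psi_+$ initially and at both ends of a given interval $[0,y']\subset[0,y_0]$.

At a negative interior spatial minimum of $\Psi_+$ minus the barrier, we have $\phi_+\le\beta\sqrt y+|P|$ and $\partial_y^2\Psi_+\ge-\frac\beta4y^{-3/2}$. Hence at such a point
$$
\dot\Psi_+\ge\frac7{16}-\frac9{32}\beta\Big(\beta+\frac{|P|}{\sqrt y}\Big)^3.\tag{6.4}
$$

**Step 1: a lower bound for $P+h$.** Fix $\beta=5c$ so small that the right side of (6.4) is positive whenever $|P|\le\kappa\sqrt y$. The constant $c$ is fixed for the rest of this proof.

The minimum principle gives $\Psi_+\ge5c\sqrt y-By^{3/4}$ on $[0,y_0]$. Choose $y_1\le y_0$ so small that, on $(0,y_1]$,
$$
P+h\ge4c\sqrt y,\qquad h^2+y^{2/3}\le c\sqrt y,\qquad \tfrac49c^2y^{-1/3}\ge\tfrac32.\tag{6.5}
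$$

Let $\hat y(t)\in(0,y_1]$ be the largest number such that $P\le2c\sqrt y$ on $(0,\hat y]$. On that interval $h\ge2c\sqrt y$, so $\int_0^{\hat y}yu_y^2\le C\mathcal D$. Since $(P/y)_y=y^{-2}\int_0^ysu_y(s)\,ds$, for $0<\mu\le\hat y$ we have
$$
\Big|\frac{P(\mu)}\mu-\frac{P(\hat y)}{\hat y}\Big|\le\int_0^{\hat y}\min(y/\mu,1)\,|u_y|\le C\sqrt{\mathcal D\,(1+|\log\mu|)}.\tag{6.6}
$$
Either $P(\hat y)=2c\sqrt{\hat y}$ or $\hat y=y_1$. In both cases
$$
\frac{2c}{\sqrt{\hat y}}\le\frac{P(\mu)}\mu+C+C\sqrt{\mathcal D\,(1+|\log\mu|)}.\tag{6.7}
$$
Here $P(\mu)/\mu$ is the mean velocity of the tip of mass $\mu$. So if $\hat y$ is small, either the dissipation is large or the tip moves inward quickly.

**Step 2: an upper bound for $P$.** Define
$$
v(t)=\max_{0<y\le y_1}\frac{\Psi_-(y,t)-y^{2/3}}y.
$$
On compact time intervals, a strong solution satisfies $u=O(\sqrt{1+|\log y|})$ and $h^2=O(y)$. The quotient therefore tends to $-\infty$ as $y\to0$, locally uniformly in $t$. Thus $v$ is continuous, and locally Lipschitz for $t>0$. For almost every $t$ we have $\dot v=\dot\Psi_-(\bar y)/\bar y$ at a maximiser $\bar y$.

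Suppose $v\ge v_1$, where $v_1\ge\max(3,v(0))$ and $(\kappa+c)^2/v_1^2<y_1$. The inequalities $P\le vy+c\sqrt y$ and $\Psi_-\le(\kappa+c)\sqrt y$ give
$$
\hat y\ge c^2/v^2,\qquad \bar y\le(\kappa+c)^2/v^2<y_1.\tag{6.8}
$$
The maximum is therefore interior, and $\partial_y^2\Psi_-(\bar y)\le-\frac29\bar y^{-4/3}$. By (6.3),
$$
\bar y\,\dot v\le\tfrac12-\tfrac19h(\bar y)^2\bar y^{-4/3}.
$$
There are two cases.

- If $\bar y\le\hat y$, then $h(\bar y)\ge2c\sqrt{\bar y}$. By (6.5) and (6.8), $\dot v\le-1/\bar y\le-v^2/(\kappa+c)^2$.
- If $\bar y>\hat y$, then (6.8) gives $\dot v/v\le1/(2c\sqrt{\hat y})$ and $v\le(\kappa+c)/\sqrt{\hat y}$.

In both cases, with $c_1=(\kappa+c)^{-2}$,
$$
\dot v/v+c_1v\le C/\sqrt{\hat y}.\tag{6.9}
$$

Fix $T<T^*$, and suppose $\bar v=\max_{[0,T]}v=v(t_2)>v_1$. Let $t_1<t_2$ be the last earlier time at which $v=v_1$. Set $\mu=c^2/\bar v^2$. By (6.8), $\mu\le\hat y$ throughout $[t_1,t_2]$. There, (6.7), (6.9) and Young's inequality give
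$$
\frac{\dot v}v+c_1v\le C_1\frac{P(\mu)}\mu+C_2+\kappa^{-2}\mathcal D\log\bar v,
$$
where $C_1,C_2$ do not depend on $v_1$, $\bar v$ or $T$. We may thus also require $v_1\ge C_2/c_1$.

The displacement of the tip is bounded by (6.2):
$$
\int_{t_1}^{t_2}\frac{P(\mu,t)}\mu\,dt=\frac1\mu\int_0^\mu\big(x(y,t_2)-x(y,t_1)\big)\le2\kappa^2.
$$
Integrating over $[t_1,t_2]$, we obtain
$$
\log\bar v\le\log v_1+2C_1\kappa^2+\tfrac12\log\bar v.
$$
So $v$ is bounded above on $[0,T^*)$. Consequently, for some fixed $y_2>0$,
$$
P\le Cy^{2/3}\ \text{ on }(0,y_1],\qquad \hat y(t)\ge y_2.\tag{6.10}
$$

**Step 3: improving the constant.** Put $\theta=|P|/\sqrt y\le\kappa$. By (6.6) and (6.10), $\theta^2\le Cy^{3/4}(1+\mathcal D)$ on $(0,y_2]$. For $\beta=1$, the right side of (6.4) is at least
$$
\tfrac5{32}-C\theta\ge\tfrac18-C\theta^2>-C_3y^{3/4}\mathcal D
$$
on a sufficiently small fixed interval $(0,y_3]$.

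Use the barrier $\sqrt y-B(t)y^{3/4}$, where $B(0)$ is large and $\dot B=C_3\mathcal D$. At a negative space-time minimum of the difference we would have $\dot\Psi_+\le-C_3y^{3/4}\mathcal D$, a contradiction. The function $B$ is bounded by (6.2). Hence, by (6.10),
$$
h\ge\Psi_+-P\ge\sqrt y-Cy^{2/3}\quad\text{on }(0,y_3].
$$
This proves the bound near $0$. The bound near $M$ follows by reflection. ∎

## 7. A renormalised entropy

Choose a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[0,y_*/2]$ and supported in $[0,y_*)$. Put
$$
q_*(y)=\frac{\zeta(y)}{\sqrt{2y}}-\frac{\zeta(M-y)}{\sqrt{2(M-y)}},\qquad \mathcal B=\tfrac12\|u+q-q_*\|_2^2+\Phi.
$$
The energy bound gives $\|p\|_\infty^2\le1+C\mathcal G^{1/2}$. Thus (2.6) and Proposition 7 give, for $I_\epsilon=[\epsilon,M-\epsilon]$ and $0<\epsilon\le y_*$,
$$
\int_{I_\epsilon}(hq^4+h^3q_y^2)\le C_\epsilon(1+\mathcal G).\tag{7.1}
$$

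**Proposition 8.** *For $0\le t\le t'<T^*$,*
$$
\|q(t)-q_*\|_2\le C,\qquad \int_t^{t'}\mathcal G\,d\tau\le C(1+t'-t).
$$
*In particular, $h\le C\sqrt{\min(y,M-y)}$.*

*Proof.* On $(0,y_*)$ use the variable $s=\sqrt{2y}$, and put $\rho=h/s$. Then $\rho\ge\frac12$ and $ds=\rho\,dx$. On this interval,
$$
\int p_s^2\,ds\le2\int p_x^2\,dx,\tag{7.2}
$$
where in this proof the subscript $s$ denotes differentiation. Since $h^2=2\int_0^yp$,
$$
\rho^2=2\int_0^1\tau\,p(\tau s)\,d\tau,\qquad \rho\rho_s=\int_0^1\tau^2p_s(\tau s)\,d\tau.\tag{7.3}
$$
It follows that $|p-1|+|\rho-1|\le C\sqrt{s\mathcal G}$. Therefore
$$
\int_0^{y_*}(q-1/s)^2=\int\frac{(p-\rho)^2}{\rho^2s}\,ds\le C\mathcal G.
$$
The other end is symmetric. On $I_{y_*/2}$, use $\int q^2\le(\int hq^4)^{1/2}(\int1/h)^{1/2}$ and (7.1). We obtain
$$
\mathcal B\le C(1+\mathcal G).\tag{7.4}
$$
In particular $\mathcal B(0)<\infty$.

Let $m=hq_*$. The difference $p-m$ is $O(\sqrt h)$ at the ends, while $p_x$ grows at most logarithmically. By (2.3) and (6.1),
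$$
\dot{\mathcal B}=\int(q-q_*)K_y=-\mathcal G+\int m_xp_x\,dx-g\int(p-m)p\,dx.
$$
The last term is bounded, because $\int m^2dx=\int hq_*^2\le C$ by (6.2).

Near the left end $m=\zeta\rho$, and its contribution to the middle term is
$$
\int(\zeta\rho\rho_s+\zeta_s\rho^2)p_s\,ds.
$$
By (7.3), (3.3) and (7.2), the first part is at most
$$
\tfrac25\int p_s^2\,ds\le\tfrac45\int_{\{y<y_*\}}p_x^2\,dx.
$$
The second part is at most $C\mathcal G^{1/2}$. Adding the two ends gives
$$
\dot{\mathcal B}+\tfrac1{10}\mathcal G\le C.
$$
Together with (7.4), this bounds $\mathcal B$ uniformly in time. Integration in time then gives the bound on $\mathcal G$. ∎

## 8. Global existence for the droplet

Suppose $T^*<\infty$, and fix $t_0\in(0,T^*)$. Constants in this section may depend on $t_0$ and $T^*$.

By Proposition 8 and (7.1), Lemma 5 applies on $(0,M)$. Proposition 6 then applies on $I_{y_*}$. Combining this with Propositions 7 and 8, we get
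$$
h\simeq\sqrt{\min(y,M-y)}\simeq\operatorname{dist}(x,\{a,b\})\quad\text{uniformly on }[t_0,T^*).\tag{8.1}
$$
It remains to bound the strong norm up to the contact lines.

Put $D=1+\mathcal D+\mathcal G\in L^1(t_0,T^*)$, and define $\mathcal Lf=f_y+qf/h$. By (8.1), the constant in (3.2) is uniform. Splitting $q=q_*+(q-q_*)$ gives
$$
\|f/h\|_\infty+\|\mathcal Lf\|_2\le C\|f_y\|_2\qquad(f\in H_0^1(0,M)).\tag{8.2}
$$

We also have
$$
\int(K/h)^2dx\le CD.\tag{8.3}
$$
To see this, on the half $y<M/2$ write $1-p^2=2(1-p)-(1-p)^2$. Hardy's inequality and Cauchy–Schwarz give
$$
\int\frac{(1-p)^2}{h^2}\,dx+\sup\frac{(1-p)^2}h\le C\mathcal G.
$$
Moreover, with $s=\sqrt{2y}$, Proposition 8 and Hardy's inequality give
$$
\int\frac{(1-p)^2}h\,dx=\int\Big(q-\frac1s+\frac{h-s}{hs}\Big)^2\le C.
$$
These bounds and their reflections imply (8.3).

From now on let $f=\dot h=K-\sigma$. Then $\dot p=h\mathcal Lf$.

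**The curvature.** Since $\mathcal G=\int hp_y^2$,
$$
\tfrac12\dot{\mathcal G}=-\int(K_y+gp)\mathcal Lf+\tfrac12\int fp_y^2.
$$
We have $(q/h)_y=p_x/h^3-2p^2/h^4\le p_x/h^3$. Also $qK^2/h\to0$ at the ends, by (3.2). Hence (8.2) and (8.3) give
$$
-\int K_y\mathcal LK\le-\|K_y\|_2^2+\tfrac12\int p_x(K/h)^2dx\le-\|K_y\|_2^2+CD\|K_y\|_2.
$$
The remaining terms are bounded by $C\|K_y\|_2\|\sigma_y\|_2+CD\|f_y\|_2$. Thus
$$
\dot{\mathcal G}+\|K_y\|_2^2\le C_4\|\sigma_y\|_2^2+CD^2.\tag{8.4}
$$

**The stress.** Let $\mathcal A=\frac12\mathcal D+\int u_yK$. Use $u_y=-f/h^2$ and
$$
\dot K=h^2\dot p_y+2hfp_y-p\dot p-ghf.
$$
Integration by parts gives
$$
\dot{\mathcal A}+\|\sigma_y\|_2^2=\int h(\mathcal Lf)^2+\int\frac fh\big(h^2u_y^2+2h^2u_yp_y-gh^2u_y\big).
$$
Split the first integral at $h=\delta$. By (8.2),
$$
\dot{\mathcal A}+\|\sigma_y\|_2^2\le C\delta\|f_y\|_2^2+\Theta_\delta+CD\|f_y\|_2,\tag{8.5}
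$$
where $\Theta_\delta=\int_{h\ge\delta}h(\mathcal Lf)^2$ belongs to $L^1(t_0,T^*)$ by Lemma 5. Similarly, (8.3) and Lemma 5 give
$$
\Big|\int u_yK\Big|\le\tfrac14\mathcal D+\int h(K/h)^2dx\le\tfrac14\mathcal D+C\delta D+C_\delta.\tag{8.6}
$$

**Conclusion.** Choose $\delta$ small and then $C_5$ large. By (8.6), the functional
$$
\mathcal F=\mathcal G+(C_4+1)\mathcal A+C_5
$$
is comparable to $D$. By (8.4) and (8.5),
$$
\dot{\mathcal F}+\tfrac12\big(\|K_y\|_2^2+\|\sigma_y\|_2^2\big)\le CD\mathcal F+C\Theta_\delta.
$$
Gronwall's lemma shows that $D$ is bounded and that $K_y,\sigma_y\in L^2((0,M)\times(t_0,T^*))$.

Thus $U$ is bounded in $X_{1/2}$. By Section 3.1, the norms defined by $h(t)$ and by $h_s$ are uniformly equivalent. The identities
$$
p_{xx}=K_y+gp,\qquad h^2u_y=-f,\qquad \dot u=\sigma_y,\qquad \dot p/h=\mathcal Lf
$$
now show that $U\in H^1(t_0,T^*;X_0)\cap L^2(t_0,T^*;X_1)$. So $U(t)$ converges in $X_{1/2}$ as $t\to T^*$, and by (8.1) the limit lies in $O$. This contradicts maximality. Hence $T^*=\infty$.

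## 9. Convergence to equilibrium

### 9.1 A lower bound uniform in time

We claim that $\liminf_{t\to\infty}\min_{I_{y_*}}h>0$. Suppose instead that this minimum tends to zero along a sequence $t_n\to\infty$.

By Proposition 8, a subsequence of $h(\cdot,t_n)$ converges uniformly on $[0,M]$ to some $h_\infty$ with $\partial_yh_\infty-q_*\in L^2$. By Proposition 7, $h_\infty$ has a first positive zero $y^\sharp\in(0,M)$.

Fix $\tau>0$. Since
$$
\int_{t_n}^\infty\|\dot h\|_2^2\,dt\le C\int_{t_n}^\infty\mathcal D\,dt\to0,
$$
we have $h(\cdot,t_n+t)\to h_\infty$ uniformly for $t\in[0,\tau]$. On compact subintervals of $(0,y^\sharp)$, these functions are bounded in $L^2(0,\tau;H^2)$, by (7.1) and Proposition 8. By interpolation they converge strongly in $L^2(0,\tau;H^1)$.

We may therefore pass to the limit, in distributions, in
$$
K=(h^3q)_y-\tfrac52h^2q^2+\tfrac12-\Pi.
$$
Since $K=\dot P+\dot h$, we have $|\int_{t_n}^{t_n+\tau}K\,dt|\le C$, with $C$ independent of $\tau$. Thus $\tau|K[h_\infty]|\le C$ for every $\tau$, and $K[h_\infty]=0$ on $(0,y^\sharp)$.

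This ordinary differential equation has the first integral $p^2=1+gh_\infty^2+C'h_\infty$. Hence $|p|\to1$ as $y\uparrow y^\sharp$. Since $(h_\infty^2)_y=2p$, it follows that
$$
|\partial_yh_\infty|^2\ge\frac c{y^\sharp-y}
$$
near $y^\sharp$. This contradicts $\partial_yh_\infty-q_*\in L^2$ and proves the claim.

With Propositions 7 and 8, we conclude that $h\simeq h_s$ as functions of $y$, uniformly for $t\ge0$. This proves (1.3).

### 9.2 Exponential decay

As in [13], label particles by $\xi\in(-\ell,\ell)$, where $dy=h_s(\xi)\,d\xi$. Put $J=x_\xi=h_s/h$. Then $J\simeq1$, $\dot J=u_\xi$, and
$$
p=h_s'J^{-2}-h_sJ_\xi J^{-3}.\tag{9.1}
$$
Let $\vartheta=gh_s^2$. The formula for $h_s$ shows that $0\le\vartheta<1$, and $K[h_s]=0$ reads $h_s'^2-2h_sh_s''=1-\vartheta$. Substituting (9.1) into $\Phi$ and integrating by parts, we find
$$
\Phi=\int\Big(\frac{h_s^2J_\xi^2}{2J^5}+Q(\xi,J)\Big)d\xi,\qquad
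Q=\frac12\Big(\frac{1-\vartheta}{3J^3}+\frac\vartheta J+J\Big).
$$
We have $Q_J(\xi,1)=0$, and $Q_{JJ}\simeq1$ on the range of $J$. Therefore
$$
\mathcal H:=\Phi-\Phi[h_s]\simeq\int\big(h_s^2J_\xi^2+(J-1)^2\big)d\xi.
$$

The first identity in (6.1) says that $K$ is the variational derivative of $\Phi$ with respect to $J$:
$$
K=-(h_s^2J^{-5}J_\xi)_\xi-\tfrac52h_s^2J^{-6}J_\xi^2+Q_J.
$$
Testing with $J^3-1$ gives coercivity without any smallness assumption:
$$
\int K(J^3-1)\,d\xi=\int\Big[h_s^2J_\xi^2\big(\tfrac12J^{-3}+\tfrac52J^{-6}\big)+Q_J(J^3-1)\Big]d\xi\ge c\mathcal H.
$$

Since $\int u=0$, we have $|P|\le Ch_s\|u\|_2$. The weighted Poincaré inequality gives $\|u\|_2^2\le C\mathcal D$, and $\mathcal D\simeq\int h_su_\xi^2\,d\xi$.

Put $\mathcal I=\int P(J^3-1)\,d\xi$. Using $\dot P=K+h_sJ^{-2}u_\xi$, we get
$$
\dot{\mathcal I}=\int\big[(K+h_sJ^{-2}u_\xi)(J^3-1)+3PJ^2u_\xi\big]d\xi\ge\frac c2\mathcal H-C\mathcal D.
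$$
Also $|\mathcal I|\le C(\|u\|_2^2+\mathcal H)$. For small $\epsilon>0$, the functional
$$
\mathcal E=\tfrac12\|u\|_2^2+\mathcal H-\epsilon\mathcal I
$$
is therefore comparable to $\|u\|_2^2+\mathcal H$ and satisfies $\dot{\mathcal E}\le-c\mathcal E$. Hence
$$
\|u\|_2^2+\mathcal H\le Ce^{-ct}.
$$

Finally, $\int h_s(x-\xi)\,d\xi=0$, because the centre of mass is at the origin. Thus
$$
\sup_\xi|x(\xi,t)-\xi|\le\int|J-1|\,d\xi\le C\mathcal H^{1/2}.
$$
This gives the convergence of $a$ and $b$. The extension of $h_s$ by zero is Lipschitz and has a piecewise Lipschitz derivative. The last bound, $h=h_s/J$, and (9.1) therefore give $\|h-h_s\|_{H^1(\mathbb R)}^2\le C\mathcal H^{1/2}$.

Undoing the Galilean transformation proves (1.4) and completes the proof of Theorem 1. ∎
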